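\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\la{\lambda}\def\Tr{{\rm Tr}\,}\def\bb{{\mathsf b}}
\def\sect#1{\vskip 0.5cm{\large\bf #1.}\ }

\begin{center}
{\Large\bf Quantum d'Alembert Principle, Yang--Mills Fields and Exponential Accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.7cm

\begin{abstract}\footnotesize\it
The expansion of quantum dynamics around classical trajectories is constructed, without gauge fixing, for $U(N)$ and $SU(N)$ Yang--Mills fields on a spatial lattice. Its $k$-th coefficient in the 't~Hooft coupling is proved to be at most $C^k(1+k/N)^k$, with $C$ independent of $N$ and of the volume. This growth is attained. Nevertheless, a resummed series reproduces the quantum evolution with error $e^{-c/g^2}$ at every value of the 't~Hooft coupling, and in the planar limit it converges.
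\end{abstract}

\sect{1} A gauge field has more variables than degrees of freedom, and a perturbation theory usually has to decide which of them to excite. Manjavidze and Sissakian \cite{ms,ms2} proposed to avoid this decision by computing probabilities in place of amplitudes. They write the two branches of the closed time path as $u\pm\varepsilon$ and integrate over $\varepsilon$. The result is their quantum d'Alembert principle,
\be
\rho=e^{-i{\bf K}}\int Du\;\delta\Big(\frac{\delta I}{\delta u}+j\Big)\,e^{i{\cal U}(u,\varepsilon)}\Big|_{j=\varepsilon=0}.\label{ms}
\ee
Here $I$ is the action, ${\cal U}$ collects the terms nonlinear in $\varepsilon$, and ${\bf K}$ is bilinear in $\delta/\delta j$ and $\delta/\delta\varepsilon$. Only classical solutions driven by the force $j$ contribute. For Yang--Mills fields this was argued to give a series of gauge invariant terms, free of the Gribov problem.

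The representation (\ref{ms}) is formal. It does not say how large the terms are, or how far their sum is from the quantum answer. Above all, it does not say whether the approximation survives when the number of degrees of freedom grows, either with the volume or with the rank of the group.

{\it What is needed is a remainder estimate which does not count the degrees of freedom.}

\sect{2} Series of the type (\ref{ms}) are also known as quantum corrections to the truncated Wigner approximation \cite{mar,pol}. Their terms can be found from differential equations along the classical trajectory \cite{om}. For finitely many degrees of freedom much is proved. Bambusi, Graffi and Paul \cite{bgp} and Bouzouina and Robert \cite{br} control the expansion of observables up to times of order $\ln(1/\hbar)$, with factorial bounds for analytic Hamiltonians. Hagedorn and Joye \cite{hj} propagate wave packets with error $e^{-c/\hbar}$. The constants in these theorems depend on the dimension of phase space.

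Less is known for extended systems. Fr\"ohlich, Knowles and Lenzmann \cite{fkl} proved the classical limit of quantum spins uniformly in the volume, at leading order. Grundling and Rudolph \cite{gr} constructed the dynamics of gauge fields on an infinite lattice at fixed coupling.

As to the rank, the counting of diagrams suggests that planar series converge \cite{knn}. There are proofs for Euclidean models, at weak coupling \cite{th} and at strong coupling \cite{ch}, and there are factorial bounds uniform in $N$ for matrix integrals \cite{riv}. In real time the planar radius of convergence has been argued to shrink as time grows \cite{fl}. We know of no earlier exponentially accurate expansion of real-time gauge dynamics which is uniform in the volume or in $N$.

We shall use no calculus of symbols. The classical equation will be solved for operator-valued data, and all orders of the expansion will be read off from triangular block matrices. That device is due to Opitz \cite{op} and is basic in noncommutative function theory \cite{kv}. Operator equations were used to prove analyticity in a coupling by Guionnet and Shlyakhtenko \cite{gs}. The new step here is to combine the blocks with weights in the electric flux, which makes an unbounded quantum force a small perturbation.

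\sect{3} We propose to take for $j$ a static operator-valued force. With this choice the classical equation is exact.

Let $G=U(N)$, or $G=SU(N)$ with $N\ge2$. Take any finite lattice made of links $l$ and plaquettes $P$ of ${\mathbb Z}^d$, $d\ge2$, or a periodic box of side at least three. The Hilbert space is ${\cal H}=L^2(G^{\rm links})$ with Haar measure. Choose Hermitian generators with $\Tr X_\alpha X_\beta=\delta_{\alpha\beta}$. Let $\nabla_{l\alpha}$ be the derivative along $U_l\to e^{i\epsilon X_\alpha}U_l$, and put $L_{l\alpha}=-i\nabla_{l\alpha}$. The Kogut--Susskind Hamiltonian \cite{ks} is
\[
H=\frac{g^2}2\sum_lC_l-\frac1{g^2}\sum_P{\rm Re}\,\Tr U_P,\qquad C_l=\sum_\alpha L_{l\alpha}^2 .
\]
Thus $g^2$ plays the role of $\hbar$. The 't~Hooft coupling is $\la=g^2N$.

We write the initial state as $e^{iS/g^2}a$, with $\|a\|=1$. The phase $S$ is a real polynomial in the entries of the $U_l$ and their conjugates, of degree at most $\mu\ge1$ in each link. It defines the classical electric field
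\[
\xi_l=\sum_\alpha X_\alpha\nabla_{l\alpha}S,
\]
and $s$ denotes a bound for the matrix norms of all $\xi_l$. One may take $S=0$, or a sum of Wilson loops. The phase is absorbed in the Heisenberg operators,
\[
Q(t)=e^{-iS/g^2}e^{itH}Q\,e^{-itH}e^{iS/g^2}.
\]
The observables are products of Wilson loops $w_\gamma=N^{-1}\Tr U_\gamma$ at arbitrarily ordered times,
\[
O=w_{\gamma_1}(t_1)\,w_{\gamma_2}(t_2)\cdots,\qquad |t_n|\le T,
\]
of total length $p\geq1$. The measured quantity is $\langle a,Oa\rangle$.

Regard $U_l$ as a unitary operator on ${\mathbb C}^N\otimes{\cal H}$, and introduce there the self-adjoint operator
\[
\bb_l=\frac1N\sum_\alpha\Big(X_\alpha\otimes L_{l\alpha}-\frac12X_\alpha^2\Big).
\]
From $[L_{l\alpha},U_l]=X_\alpha U_l$ one finds $i[H,U_l]=i\la\bb_lU_l$ and $i[H,\la\bb_l]=F_l(U)$, where
\[
F_l(U)=\frac i2\,\Pi\sum_{P\ni l}\big(U_{P,l}-U_{P,l}^{-1}\big).
\]
Here $U_{P,l}$ is the ordered product around $P$ which starts with $U_l$, reversed links being represented by inverses. The map $\Pi$ is the identity for $U(N)$, and $\Pi Q=Q-N^{-1}\Tr Q$ for $SU(N)$. Traces are always taken over ${\mathbb C}^N$ only.

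Conjugation by the phase turns $\la\bb_l$ into $\la\bb_l+\xi_l$. Hence, on smooth vectors, which the evolution preserves,
\be
\dot U_l=i(j_l+Y_l)U_l,\qquad \dot Y_l=F_l(U),\label{eq}
\ee
with
\be
j_l=\la\bb_l,\qquad U_l(0)=U_l,\qquad Y_l(0)=\xi_l.\label{data}
\ee
At $j=0$ these are the classical Yang--Mills equations. The coupling enters only through $j$, and we use (\ref{eq}), (\ref{data}) to define $O(\la)$ for all real $\la$.

Now substitute formal series $U=\sum\la^kU^{[k]}$ and $Y=\sum\la^kY^{[k]}$. The zeroth term is the classical solution with initial data $(U,\xi(U))$. For $k\ge1$,
\be
\dot U^{[k]}_l=i\bb_lU_l^{[k-1]}+i\sum_{n=0}^kY_l^{[n]}U_l^{[k-n]},\qquad \dot Y_l^{[k]}=F_l(U)^{[k]},\label{rec}
\ee
with zero initial data. The unknowns enter linearly, multiplied by classical fields. By induction they are differential operators of order at most $k$. Their coefficients obey a triangular system of linear ordinary differential equations along each classical trajectory, and are real analytic in time and in the initial configuration.

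Multiplying out gives $\sum\la^kO_k$, which we call the {\it d'Alembert series}. It is the rigorous counterpart of (\ref{ms}). In particular,
\[
\langle a,O_0a\rangle=\int dU\,|a(U)|^2\prod_nw_{\gamma_n}\big(U^{[0]}(t_n)\big)
\]
is the integral over the $\delta$-measure. If $S$ is gauge invariant, (\ref{rec}) is covariant and every $O_k$ commutes with gauge transformations. No gauge has been fixed.

It remains to measure the flux in $a$. On the Peter--Weyl component of link $l$ with highest weight $m_1\ge\dots\ge m_N$, let $\nu_l$ equal $\max_q|m_q|$ for $U(N)$ and $m_1-m_N$ for $SU(N)$. Put
\[
\kappa=30d,\qquad \delta=\frac{e^{-\kappa T}}{10p},\qquad \sigma=\frac{\delta}{8\mu^2(1+s)},\qquad M=5p^{3/2}e^{\kappa T}.
\]
Our only assumption on $a$ is that, for some $K\ge0$,
\be
\|e^{\sigma\nu_l}a\|\le e^{\sigma K}\qquad\mbox{for every link }l.\label{K}
\ee
This is a condition on single links. It holds with $K=0$ for $a=1$, and it holds for every state with $\nu_l\le K$ on all links, however entangled.

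The results are the following. No constant in them depends on the volume.

\medskip
{\bf (A)} {\it The vector $O(\la)a$ is infinitely differentiable on the whole real axis, and its Taylor coefficients at $\la=0$ are $O_ka$. For all $k\ge0$ and all real $\la$,}
\be
\frac1{k!}\big\|\partial_\la^kO(\la)a\big\|\le MA_k^{\,k},\qquad A_k=\frac e\delta\Big(1+\frac{K+k/\sigma}N\Big).\label{main}
\ee

{\bf (B)} {\it If $g^2(N+K)\le\delta/(2e^2)$ and $n=\lfloor\sigma\delta/(2e^2g^2)\rfloor$, then}
\be
\Big\|Oa-\sum_{k<n}\la^kO_ka\Big\|\le eM\exp\Big(-\frac{\sigma\delta}{2e^2g^2}\Big).\label{weak}
\ee
{\it For arbitrary $\la>0$, take $n\ge1$ and $A\ge A_{n+1}$, and re-expand the series in $\theta=\tanh2A\la$, so that $\sum\la^kO_k=\sum\theta^k\hat O_k$ formally. Then}
\be
\Big\|Oa-\sum_{k<n}\theta^k\hat O_ka\Big\|\le\frac{3M\theta^n}{1-\theta}.\label{strong}
\ee
{\it In particular, fix any bounds for $\la$ and $g^2K$. Then the first $\lfloor g^{-2}\rfloor$ terms determine $Oa$ with error $Ce^{-c/g^2}$, where $C,c>0$ depend only on those bounds and on $d,p,T,\mu,s$.}

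\medskip
{\bf (C)} {\it The growth in (\ref{main}) is attained. For one plaquette, with $S=0$, $a=1$ and $O=w_P(t)$, there is $c>0$ depending only on $T>0$ such that, for all $N$ and all $k\ge\max(1,\ln N)$,}
\be
\max_{0\le t\le T}\|O_k(t)\,1\|\ge c^k(1+k/N)^k.\label{low}
\ee

\sect{4} We begin with the equation (\ref{eq}) itself. Replace ${\cal H}$ by any Hilbert space ${\cal K}$. Let $j_l$ be self-adjoint, possibly unbounded, let $Y_l(0)$ be bounded, and let $U_l(0)$ be bounded with bounded inverse.

The first equation in (\ref{eq}) means $U_l(t)=\Gamma_l(t,0)U_l(0)$, where $\Gamma_l$ is the propagator of $i(j_l+Y_l(t))$, given by the Dyson series in $Y_l$. Integrals are taken in the strong sense. Picard iteration for $Y$ gives a unique local solution, on an interval which depends only on $d$ and on bounds for $\|U_l^{\pm1}\|$ and $\|Y_l\|$. As long as these bounds are uniform, the solution depends strongly continuously on any parameter on which $e^{itj_l}$ does. Indeed, every iterate does, and the iteration converges uniformly.

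Call the data {\it real} if $U_l(0)$ is unitary and $Y_l(0)$ is self-adjoint. The iteration preserves this property. Then $\|F_l\|\le4(d-1)$, so real solutions are global. The Heisenberg operators are the real solution with data (\ref{data}).

Suppose that all $U_l$ and $U_l'$ lie within $1/10$ of unitaries. Then these operators and their inverses have norm at most $10/9$, and $\|U_l^{-1}-U_l'^{-1}\|\le(10/9)^2\|U_l-U'_l\|$. The normalized trace is a contraction, so $\|\Pi\|\le2$. A link lies in at most $2(d-1)$ plaquettes, and $16(10/9)^5<28$. Therefore
\be
\|F_l(U)-F_l(U')\|\le28d\,\max_{l'\sim l}\|U_{l'}-U'_{l'}\|,\label{lip}
\ee
where $l'\sim l$ means that the links coincide or share a plaquette. We need three consequences, and write the proofs for $t\ge0$.

\medskip
(i) {\it Stability. Let the data $(U',Y')$ differ from real data $(U,Y)$ with the same $j$ by}
\[
\max_l\|U'_l(0)-U_l(0)\|+\max_l\|Y'_l(0)-Y_l(0)\|\le\delta .
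\]
{\it Then the solution exists for $|t|\le T$, and $\|U_l'(t)-U_l(t)\|\le1/(10p)$ there.}

Let $x(t)$ and $y(t)$ be the two maxima at time $t$. Duhamel's formula reads
\be
U'_l(t)-U_l(t)=\Gamma_l(t,0)\big(U_l'(0)-U_l(0)\big)+i\int_0^t\Gamma_l(t,t')\,(Y'_l-Y_l)U'_l\,dt'.\label{duh}
\ee
Here $\Gamma_l$ is unitary, so $j_l$ drops out of the estimate. The function $x(t)$ is continuous, because $\Gamma_l(0,t)U'_l(t)$ is Lipschitz in norm. While $x\le1/10$ we have
\[
x(t)\le x(0)+\frac{10}9\int_0^ty,\qquad y(t)\le y(0)+28d\int_0^tx .
\]
Hence $x+y\le\delta e^{28dt}$. This closes the bootstrap up to $t=T$ and proves (i).

\medskip
Let $B_0$ be the set of links which occur in $O$. Obtain $B_{r+1}$ from $B_r$ by adding all neighbours, and put $B_{-1}=\emptyset$. Then $|B_r|\le p(6d)^r$.

\medskip
(ii) {\it Locality. Take two solutions of the kind constructed in (i), whose forces and data agree on $B_{r-1}$. The corresponding observables satisfy}
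\be
\|O-O'\|\le5p\,\frac{(40dT^2)^r}{(2r)!}.\label{loc}
\ee

This is the usual iteration for a finite speed of propagation \cite{lr,mppt}. Let $x_n(t)$ be the maximum of $\|U_l-U'_l\|$ over $B_n$. Now $\Gamma_l(t,t')=U_l(t)U_l(t')^{-1}$ has norm at most $(10/9)^2$. For $n<r$, (\ref{duh}) and (\ref{lip}) give
\[
x_n(t)\le40d\int_0^tdt'\int_0^{t'}x_{n+1}(t'')\,dt''.
\]
Since $x_r\le3$, we get $x_0\le3(40dT^2)^r/(2r)!$. By (i), a product of at most $p$ factors $U_l^{\pm1}$ has norm at most $(1-1/(10p))^{-p}\le10/9$. Replacing the factors one at a time costs at most $p(10/9)^3\sup_t x_0$, which gives (\ref{loc}).

\medskip
(iii) {\it Covariance. Take solutions over ${\cal K}$ and ${\cal K}'$, and a bounded map $R:{\cal K}'\to{\cal K}$. Suppose that $U_l(0)R=RU'_l(0)$, and that}
\[
\big(j_l+Y_l(0)\big)R=R\big(j'_l+Y_l'(0)\big)
\]
{\it on a core of $j_l'$. Then $U_l(t)R=RU'_l(t)$, and hence $OR=RO'$.}

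The hypothesis implies that $R$ intertwines the groups generated by $i(j_l+Y_l(0))$ and $i(j'_l+Y'_l(0))$. Write the integral equations with these groups and with $Z_l=Y_l-Y_l(0)$. The map $R$ commutes with $\Tr$, and
\[
U^{-1}R-RU'^{-1}=-U^{-1}(UR-RU')U'^{-1}.
\]
So the norms of $U_lR-RU'_l$ and $Z_lR-RZ_l'$ obey a homogeneous linear integral inequality. By Gronwall's lemma they vanish.

\sect{5} We can now prove (A). The obstacle is that $\bb_l$ is unbounded, so that $\la$ cannot be made complex. We shall make it a triangular matrix instead.

Two facts on the flux are needed. First, by the Pieri rule, multiplication by an entry of $U_l$ or $\bar U_l$ changes one $m_q$ by $\pm1$. It therefore changes $\nu_l$ by at most one; this property also underlies the truncation bounds of \cite{tong}.

Second, the $-L_{l\alpha}$ generate the left regular representation. Its Casimir eigenvalues are $\sum_qm_q(m_q+N+1-2q)$, diminished by $(\sum m_q)^2/N$ for $SU(N)$. Decomposing the product with the defining representation, one finds that the eigenvalues of $N\bb_l$ have the form
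\[
-(m_q-\bar m)+q-1-c_V/2,\qquad 1\le q\le N .
\]
Here $\bar m=0$, $c_V=N$ for $U(N)$, and $\bar m=\sum m_q/N$, $c_V=N-1/N$ for $SU(N)$. So $\bb_l$ commutes with all the $\nu_{l'}$, and
\be
|\bb_l|\le\frac12+\frac{\nu_l}N.\label{b}
\ee

Fix $r\ge0$ and put $\nu=\max_{l\in B_r}\nu_l$. A matrix polynomial $Q$ of degree at most $\mu$ in each link changes $\nu$ by at most $\mu$. Thus $Q=\sum_{|n|\le\mu}Q_n$, where the $Q_n$ are the Fourier coefficients of $e^{i\phi\nu}Qe^{-i\phi\nu}$, and $\|Q_n\|\le\|Q\|$. Consequently $e^{\tau\nu}Qe^{-\tau\nu}=\sum e^{n\tau}Q_n$ is bounded, and
\be
\|e^{\tau\nu}Qe^{-\tau\nu}-Q\|\le4\mu^2\tau\|Q\|,\qquad0\le\tau\le1/\mu.\label{wt}
\ee

Let $O^{(r)}(\la)$ be the observable computed with $j_l=\la\bb_l$ on $B_r$ and $j_l=0$ elsewhere. Then $O^{(-1)}$ does not depend on $\la$, and $O^{(r)}=O$ for large $r$.

Take $k\ge1$, distinct real numbers $\la_0,\dots,\la_k$, and $0<\tau\le\sigma$. Put
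\[
z=\frac{\delta}{1+k/(\tau N)} .
\]
Let $\Lambda$ be the $(k+1)\times(k+1)$ matrix with the $\la_n$ on the diagonal, $z$ just above it, and zeros elsewhere. Write $\Lambda=V\,{\rm diag}(\la_n)V^{-1}$. Opitz's formula states that for any function $f$
\be
\big(V\,{\rm diag}(f(\la_n))\,V^{-1}\big)_{0k}=z^kf[\la_0,\dots,\la_k],\label{opitz}
\ee
where the bracket is the divided difference. On ${\cal K}={\mathbb C}^{k+1}\otimes{\cal H}$ introduce the weight
\[
D={\rm diag}\big(e^{-n\tau\nu/k}\big)_{n=0}^k .
\]

Let $r'$ be $r$ or $r-1$, with the same weight in both cases. Consider (\ref{eq}) over ${\cal K}$ with $\tilde U_l(0)=D^{-1}U_lD$ and
\[
\tilde j_l={\rm diag}(\la_n)\,\bb_l,\qquad \tilde j_l+\tilde Y_l(0)=D^{-1}(\Lambda\bb_l+\xi_l)D\qquad(l\in B_{r'}).
\]
On the other links put $\tilde j_l=0$ and $\tilde Y_l(0)=D^{-1}\xi_lD$.

Compare these data with the real data $(U_l,\xi_l)$, repeated in each block. By (\ref{wt}), the diagonal blocks contribute at most $4\tau+4\mu^2s\tau\le\delta/2$ to the distance in (i). The only other blocks are those of $\tilde Y_l(0)$ just above the diagonal. They equal $z\bb_le^{-\tau\nu/k}$, and by (\ref{b}) their norm is at most
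\[
z\Big(\frac12+\frac k{e\tau N}\Big)\le\frac\delta2 .
\]
So (i) applies. Call the resulting observable $\tilde O^{(r')}$.

Now apply (iii) with $R=V^{-1}D$, using the polynomials as a core. This map intertwines the block data with the direct sum of the real data at the couplings $\la_0,\dots,\la_k$. Hence
\[
D\,\tilde O^{(r')}=V\,{\rm diag}\big(O^{(r')}(\la_n)\big)V^{-1}D .
\]
By (\ref{opitz}), the corner entry of this identity is
\be
\tilde O^{(r')}_{0k}=z^k\,O^{(r')}[\la_0,\dots,\la_k]\;e^{-\tau\nu}.\label{corner}
\ee

The two block problems, $r'=r$ and $r'=r-1$, agree on $B_{r-1}$, so (\ref{loc}) applies to them. Also, by (\ref{K}) and Jensen's inequality,
\[
\|e^{\tau\nu}a\|^2\le\sum_{l\in B_r}\|e^{\tau\nu_l}a\|^2\le p(6d)^re^{2\tau K}.
\]
Summing the differences $O^{(r)}-O^{(r-1)}$ over $r$, we obtain
\[
\|O[\la_0,\dots,\la_k]a\|\le z^{-k}e^{\tau K}\,5p^{3/2}\sum_{r\ge0}\frac{(40d\sqrt{6d}\,T^2)^r}{(2r)!}\le Mz^{-k}e^{\tau K}.
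\]
Choose $1/\tau=1/\sigma+K/k$. Then $\tau K\le k$, and
\be
\|O[\la_0,\dots,\la_k]a\|\le MA_k^{\,k}.\label{dd}
\ee
For $k=0$ this is trivial, since $\|O\|\le1$.

A bound on the divided differences of order $k+1$ makes those of order $k$ Lipschitz in the nodes. So they all extend to coinciding nodes, $O(\la)a$ is smooth, and (\ref{dd}) gives (\ref{main}).

It remains to identify the Taylor coefficients. Let $a$ be a polynomial, take $r'=r$ large, and let all $\la_n\to0$ in (\ref{corner}). By strong continuity, the $k$-th Taylor coefficient at zero is
\be
z^{-k}\,\tilde O_{0k}\,e^{\tau\nu}a,\qquad\mbox{computed with }\tilde j=0.\label{conf}
\ee
With $\tilde j=0$, (\ref{eq}) is a holomorphic differential equation in a Banach algebra. Hence (\ref{conf}) is real analytic in the times $t_n$.

Its time derivatives at the origin are found by differentiating (\ref{eq}). They are noncommutative polynomials, with traces, in $U_l^{\pm1}$ and $\xi_l+\Lambda\bb_l$, conjugated by $D$. Now $\Lambda$ is $z$ times the nilpotent shift, so the corner entry selects $z^k$ times the coefficient of $\Lambda^k$. These are exactly the derivatives prescribed by (\ref{rec}). Since $O_ka$ is also real analytic in the times, it coincides with (\ref{conf}). Approximation by Peter--Weyl sums extends this to every $a$ satisfying (\ref{K}). This proves (A).

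\sect{6} Let us see what accuracy the series can give. By Newton's formula the remainder after $n$ terms is $\la^nO[0,\dots,0,\la]a$. By (\ref{dd}) its norm is at most $M(\la A_n)^n$, and
\be
\la A_n=\frac e\delta\Big(g^2N+g^2K+\frac{g^2n}\sigma\Big).\label{par}
\ee
Under the conditions of (\ref{weak}) this is at most $1/e$, which proves (\ref{weak}).

Note that $\sigma\delta$ is proportional to $e^{-2\kappa T}$. So for fixed $N$ and $K$, and any $0<\epsilon<1$, the error is smaller than every power of $g$ up to the time $T=(1-\epsilon)(2\kappa)^{-1}\ln g^{-2}$. This is the Ehrenfest scale, now reached in an arbitrarily large volume.

When $\la$ is not small, we use the fact that (\ref{main}) holds on the whole real axis. Conformal re-expansion is a standard device, but $f(\la)=O(\la)a$ need not be analytic. We therefore apply it to the almost analytic extension
\[
\tilde f(x+iy)=\sum_{k=0}^nf^{(k)}(x)\frac{(iy)^k}{k!},\qquad \bar\partial\tilde f=\frac12f^{(n+1)}(x)\frac{(iy)^n}{n!}.
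\]
For $|\zeta|<1$ put $h(\zeta)=\tilde f\big((2A)^{-1}{\rm artanh}\,\zeta\big)$, so that $h(\theta)=f(\la)$. Since $|{\rm Im}\,{\rm artanh}\,\zeta|\le\arctan|\zeta|\le|\zeta|$, we have $A|y|\le|\zeta|/2$. Then (\ref{main}) and $(n+1)2^{-n}\le1$ give
\[
\|h\|\le2M,\qquad\|\bar\partial h\|\le\frac{M|\zeta|^n}{4|1-\zeta^2|}.
\]

Let $h_n(\zeta)=\sum_{k<n}\zeta^k\hat O_ka$. The function $(h-h_n)/\zeta^n$ is bounded near zero. Apply the Cauchy--Pompeiu formula to it on circles of radius tending to one. The term $h_n/\zeta^n$ contributes nothing to the contour integral, as one sees by moving the contour to infinity. Hence
\[
\frac{\|h(\theta)-h_n(\theta)\|}{\theta^n}\le\frac{2M}{1-\theta}+\frac M{4\pi}\int_{|\zeta|<1}\frac{d^2\zeta}{|1-\zeta^2|\,|\zeta-\theta|}.
\]
Decompose the integrand into partial fractions, and use $\int_{|\zeta|<1}d^2\zeta/|\zeta-\zeta_0|\le2\pi$ for every $\zeta_0$. The last integral is then at most $4\pi/(1-\theta)$, which proves (\ref{strong}).

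Finally, take $n=\lfloor g^{-2}\rfloor$ and $A=A_{n+1}$. By (\ref{par}), $\la A$ is bounded when $\la$ and $g^2K$ are. So $\theta$ stays away from one, and (B) follows. The case $n=0$ is trivial.

The planar limit is a direct consequence. Let $N\to\infty$ along any sequence of lattices and states, with $d,p,T,\mu,s$ fixed and $K\le K_0N$. Put $A=(e/\delta)(1+K_0+1/\sigma)$, so that $A_k\le A$ for $k\le N$. By the Arzel\`a--Ascoli theorem, $\langle a,O(\la)a\rangle$ has subsequences which converge locally uniformly with all derivatives. The bounds (\ref{main}) and (\ref{strong}) pass to the limit.

{\it Every such limit is analytic in the strip $|{\rm Im}\,\la|<1/A$. Its d'Alembert series converges to it for $|\la|<1/A$, and the series in $\tanh2A\la$ converges to it at every coupling.}

\sect{7} We now prove (C), which shows that convergence is lost at finite $N$.

On one plaquette the invariant states are class functions of $U_P$, and
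\[
H=2g^2C-\frac{\chi+\bar\chi}{2g^2},\qquad\chi=\Tr U_P ,
\]
where $C$ is the Casimir operator. Let $\chi_n$ be the character of the $n$-th symmetric power. These characters are orthonormal, and
\[
C\chi_n=c_n\chi_n,\qquad c_n=\alpha n^2+(N-1)n,
\]
with $\alpha=1$ for $U(N)$ and $\alpha=1-1/N$ for $SU(N)$.

Consider $f_k(t)=\langle\chi_{k+1},O_k(t)1\rangle$, and let $\beta_k$ be its Taylor coefficient at $(it)^{3k}$. This is the coefficient of $\la^k$ in
\[
\frac{\langle\chi_{k+1},({\rm ad}_H^{3k}\chi)\,1\rangle}{N\,(3k)!}.
\]
It comes from the terms with $2k$ electric and $k$ magnetic factors. These contain $k+1$ multiplications by $\chi$ or $\bar\chi$ in all. Each multiplication must raise $m_1-\bar m$ by the largest possible amount, so the only route from $1$ to $\chi_{k+1}$ is $\chi_0\to\chi_1\to\cdots\to\chi_{k+1}$.

We may therefore replace $\chi$ by the shift $R\chi_n=\chi_{n+1}$, and $\chi+\bar\chi$ by $\eta R$. Here $\eta=2$ for $SU(2)$ and $\eta=1$ otherwise. Define $E\chi_n=2g^2(c_n-c_{n-1})\chi_n$. Then
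\[
{\rm ad}_HR=ER,\qquad{\rm ad}_HE=2\omega^2R,\qquad\omega^2=\alpha\eta\ge\tfrac12 .
\]
So ${\rm ad}_H^{3k}R$ is a sum, with positive coefficients, of words in $E$ and $R$ ending in $R$. Every such word has a nonnegative matrix element, and we may discard words at will.

After $2k$ commutators, keep only the word without $E$. It equals $(2k)!\,u_kR^{k+1}$, where $u(x)=\sum u_nx^{2n}$ solves
\[
u'=yu,\qquad y'=2\omega^2u,\qquad u(0)=1,\quad y(0)=0 .
\]
Thus $u=\cos^{-2}\omega x$. The expansion $\cos^{-2}x=\sum_{n\in{\mathbb Z}}(x-\pi n-\pi/2)^{-2}$ gives $u_k\ge(2\omega/\pi)^{2k}\ge5^{-k}$.

In the remaining $k$ commutators keep only the electric term. This multiplies the matrix element by $(2g^2c_{k+1})^k$. Since $2c_{k+1}\ge k(k+N)$,
\be
\beta_k\ge\frac1N\,\frac{(2k)!}{(3k)!}\,5^{-k}\Big(\frac{k(k+N)}N\Big)^k\ge\frac{15^{-k}}N\,\Omega_k,\qquad\Omega_k=\Big(1+\frac kN\Big)^k.\label{beta}
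\ee

To pass to real times, use (\ref{conf}) with $\tau=\sigma$ and with the constants belonging to $T=1$. The block data satisfy $\|\tilde U_l^{\pm1}\|\le10/9$ and $\|\tilde Y_l\|\le1$. So the solution is holomorphic, with $\|\tilde U_l^{\pm1}\|\le2$, in a disc $|t|\le t_0$ independent of $k$ and $N$. There $|f_k|\le16z^{-k}\le C_1^k\Omega_k$, with a numerical constant $C_1$.

Put $t_*=\min(t_0,T)$. Apply the two-constants theorem in the disc of radius $t_*$, slit along $[0,t_*]$. Together with Cauchy's inequality it gives
\[
\beta_k\,(t_*/2)^{3k}\le\max_{|t|=t_*/2}|f_k|\le\Big(\max_{[0,t_*]}|f_k|\Big)^{\vartheta}\big(C_1^k\Omega_k\big)^{1-\vartheta},
\]
with a numerical $\vartheta\in(0,1)$. Inserting (\ref{beta}) and $1/N\ge e^{-k}$ proves (\ref{low}).

\sect{8} It is worth noting where time reversibility, the starting point of \cite{ms}, was used. It entered through the unitarity of the propagator in (\ref{duh}). Because of it a self-adjoint force of any size disappears from the stability estimate. This is why (\ref{main}) holds at every coupling, and why classical trajectories and their variations fix the quantum evolution up to $e^{-cN/\la}$ even when $\la$ is large.

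One limitation must be stated. The lattice spacing is fixed throughout, and $T$ is measured in its units. The constants deteriorate as $T$ grows, so the estimates do not survive the continuum limit. We have shown that the d'Alembert series has no divergences associated with the volume or with the rank, and we have found its large-order growth. Whether it can also be freed of ultraviolet divergences, as suggested in \cite{ms}, is not decided here.

\end{document}
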